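# A short proof of dimension breaking for the focussing elliptic–elliptic Davey–Stewartson equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Groves, Sun and Wahlén used spatial dynamics and the Lyapunov–Iooss centre theorem to show that transversely periodic solitons bifurcate from the line soliton of the focussing elliptic–elliptic Davey–Stewartson equations. We give a short, self-contained proof. Integrating the mean-flow equation first removes the essential spectrum at the origin, and the theorem then follows from one monotonicity inequality and the implicit function theorem. The same inequality gives transverse linear instability. A separate final section removes their sign condition on the mean-flow coupling.

## 1. Introduction

Consider the system

$$
iA_t+A_{xx}+A_{yy}+(\gamma_1|A|^2+\gamma_2\phi_x)A=0,\qquad
\gamma_3\phi_{xx}+\phi_{yy}=\gamma_3(|A|^2)_x, \tag{1}
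$$

where $A$ is complex, $\phi$ is real, $\gamma_1+\gamma_2=2$ and $\gamma_3>0$. Put $Q(x)=\operatorname{sech}x$, so that $Q''=Q-2Q^3$. The *line soliton* is the solution $(e^{it}Q(x),\tanh x)$. We write $\Sigma=\mathbb R\times(\mathbb R/2\pi\mathbb Z)$, with coordinates $(x,\theta)$.

**Theorem 1 (periodic solitons).** *Let $\gamma_2\ge0$. There are $\omega_0,\delta>0$, a nonzero function $v_0(x)$, and smooth solutions $(e^{it}u_s,\phi_s)$ of (1), for $|s|<\delta$, of the form*

$$
u_s=\operatorname{sech}x+U_s(x,\omega(s)y),\qquad \phi_s=\tanh x+\Phi_s(x,\omega(s)y),
$$

*with the following properties.*

1. *$U_s$ and $\Phi_s$ are real functions on $\Sigma$ and are even in $\theta$. In $x$, $U_s$ is even and $\Phi_s$ is odd.*
2. *For every $r$, the quantities $\omega(s)\in\mathbb R$, $\Phi_s\in L^\infty(\Sigma)$ and $U_s,\nabla\Phi_s\in H^r(\Sigma)$ depend smoothly on $s$. In these norms,*

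$$
\omega(s)=\omega_0+O(s^2),\qquad U_s=s\,v_0(x)\cos\theta+O(s^2),\qquad \Phi_s,\ \nabla\Phi_s=O(|s|).
$$

In particular, $u_s$ and $\nabla\phi_s$ tend to zero uniformly as $|x|\to\infty$. For small $s\neq0$ the solution has minimal period $2\pi/\omega(s)$ in $y$.

**Theorem 2 (transverse instability).** *Let $\gamma_2\ge0$. For every $\lambda\in(0,\omega_0^2/2]$, the linearisation of (1) at the line soliton has a nonzero solution*

$$
e^{\lambda t}\cos(ky)\,\bigl(e^{it}(v+i\tilde v)(x),\ p(x)\bigr) \tag{2}
$$

*with $k>0$ and real $v,\tilde v,p\in H^2(\mathbb R)$. Moreover $k\to\omega_0$ as $\lambda\to0$.*

**Theorem 3.** *If $\gamma_2<0$, then the conclusion of Theorem 1 still holds, and that of Theorem 2 holds for all sufficiently small $\lambda>0$.*

### Previous results

For $\gamma_2>0$, Theorem 1 is the main theorem of Groves, Sun and Wahlén [7], who obtain a $C^1$ branch in weaker norms. They also prove Theorem 2 for sufficiently small $\lambda$, confirming a prediction of Ablowitz and Segur [1]. To my knowledge, theirs is the only previous proof of Theorem 1 for $\gamma_2>0$. For local Schrödinger equations, which include the case $\gamma_2=0$, bifurcation from line solitons is treated in [11, 2, 9].

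The statement in [7] calls the correction to $\phi$ even in $x$. This is a misprint: the proof there constructs an odd correction, as ours does. Indeed, if both corrections were even in $x$, the odd part of the second equation in (1) would give $(u_s^2-Q^2)_x=0$, and hence $u_s^2=Q^2$.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. In [7], the system is rewritten as a reversible evolution equation in $y$. Its linear part has essential spectrum at the origin, so the authors invoke Iooss's extension [8] of the Lyapunov centre theorem. That essential spectrum comes only from the $y$-average of $\phi$, which can be integrated explicitly. Doing this first gives the following simplifications.

| In [7] | Here |
|---|---|
| First-order system in three function spaces, with the Iooss solvability condition at the origin | One scalar equation from $H^2$ to $L^2$ |
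| Spectral analysis of a matrix operator, using the quoted spectra of $\operatorname{sech}^2$ potentials | Inequality (6) and one completed square |
| High-frequency resolvent estimates | Not needed |
| Lyapunov–Iooss theorem, quoted | Implicit function theorem |
| Godey's criterion [6], quoted for instability | Intermediate value theorem |

The range of growth rates in Theorem 2 and the case $\gamma_2<0$ also appear to be new.

Several devices are borrowed. Eliminating $\phi$ by a Fourier multiplier is standard on $\mathbb R^2$ [5, 3]. Following the bottom of the spectrum of a monotone family is the method of Rousset and Tzvetkov [10]. Dividing by the amplitude is the device of Crandall and Rabinowitz [4]. Identity (7) goes back to Legendre and Jacobi. The favourable sign of the mean-flow term is also used, in another form, in [7]. No theorem from these papers is assumed.

Besides the implicit function theorem, Section 2 uses the following textbook facts.

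- For $r\ge2$, $H^r(\Sigma)$ is an algebra of continuous functions vanishing at infinity.
- Multiplication by $Q$ is compact from $H^2$ to $L^2$, on $\mathbb R$ and on $\Sigma$.
- An isomorphism plus a compact operator is Fredholm of index zero.
- If $T$ is self-adjoint and bounded below, then $\inf_{\|v\|=1}\langle Tv,v\rangle$ lies in its spectrum.

Throughout, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2$.

## 2. Proof of Theorem 1

### Step 1. A scalar equation

Put $\theta=\omega y$, $\mu=\omega^2$ and $A=e^{it}u(x,\theta)$. Let $X^r$ be the space of real functions in $H^r(\Sigma)$ that are even in both variables. Write $\bar f(x)$ for the $\theta$-average of $f$.

Let $(\xi,n)$ be the Fourier variables dual to $(x,\theta)$. Define $R_\mu$ to be the multiplier with symbol $(\gamma_3\xi^2+\mu n^2)^{-1}$ for $n\ne0$ and $0$ for $n=0$. Put $M_\mu=-\mu\partial_\theta^2R_\mu$. Both symbols, and each of their $\mu$-derivatives, are bounded in $(\xi,n)$, locally uniformly in $\mu>0$. Hence $R_\mu$ and $M_\mu$ are bounded on every $X^r$ and depend smoothly on $\mu$ in operator norm.

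Given $u\in X^2$, set

$$
\phi=\int_0^x\overline{u^2}\,dx'-\gamma_3\partial_xR_\mu(u^2). \tag{3}
$$

Since $-\gamma_3\partial_x^2R_\mu f=f-\bar f-M_\mu f$, we have

$$
\phi_x=u^2-M_\mu(u^2),\qquad \mu\phi_{\theta\theta}=\gamma_3\partial_xM_\mu(u^2).
$$

So the second equation in (1) holds, and the first becomes

$$
F(u,\mu):=(1-\partial_x^2-\mu\partial_\theta^2)u-2u^3+\gamma_2\,uM_\mu(u^2)=0. \tag{4}
$$

The map $F:X^2\times(0,\infty)\to X^0$ is smooth and is a cubic polynomial in $u$. Because $M_\mu(Q^2)=0$, we have $F(Q,\mu)=0$ for all $\mu$, and

$$
\mathcal L_\mu:=D_uF(Q,\mu)=(1-\partial_x^2-\mu\partial_\theta^2)-6Q^2+2\gamma_2\,QM_\mu Q .
$$

This operator maps $v(x)\cos n\theta$ to $(L(n^2\mu)v)\cos n\theta$, where

$$
L(\kappa)=-\partial_x^2+1+\kappa-6Q^2+2\gamma_2\,Qm_\kappa Q. \tag{5}
$$

Here $m_\kappa$ is the multiplier with symbol $\kappa/(\kappa+\gamma_3\xi^2)$ for $\kappa>0$, and $m_0=0$.

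We regard $L(\kappa)$ as a self-adjoint operator on the even functions in $L^2(\mathbb R)$, with domain the even functions in $H^2(\mathbb R)$. Both $\mathcal L_\mu$ and $L(\kappa)$ are Fredholm of index zero, since the terms containing $Q$ are compact and the rest is an isomorphism.

### Step 2. The critical frequency

**Lemma.** *There are $\kappa_0>0$ and $v_0$ with $\|v_0\|=1$ such that*

- *(a) $L(\kappa_0)\ge0$ and $\ker L(\kappa_0)=\mathbb Rv_0$;*
- *(b) $L(\kappa)$ is injective for $\kappa>\kappa_0$ and for $\kappa=0$;*
- *(c) $\langle L'(\kappa_0)v_0,v_0\rangle>0$.*

*Proof.* The symbol of $m_\kappa$ is nondecreasing in $\kappa$, and $\gamma_2\ge0$. Therefore

$$
L(\kappa_2)-L(\kappa_1)\ge\kappa_2-\kappa_1\qquad(\kappa_2\ge\kappa_1\ge0). \tag{6}
$$

(a) The function $\beta(\kappa)=\inf_{\|v\|=1}\langle L(\kappa)v,v\rangle$ is continuous for $\kappa>0$, because the bounded operator $L(\kappa)-L(0)$ is norm-continuous there. By (5), $\beta(\kappa)\ge\kappa-5$. As $\kappa\downarrow0$, dominated convergence in $\xi$ gives

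$$
\langle L(\kappa)Q,Q\rangle\to\langle L(0)Q,Q\rangle=-4\int Q^4<0 .
$$

Hence $\beta(\kappa_0)=0$ for some $\kappa_0>0$. Then $L(\kappa_0)$ is nonnegative and not invertible. Since its index is zero, its kernel is nontrivial.

To see that the kernel is one-dimensional, we use the identity

$$
(v'-hv)^2=v'^2+(h'+h^2)v^2-(hv^2)'. \tag{7}
$$

On $x>0$ take $h=Q''/Q'=\coth x-2\tanh x$, for which $h'+h^2=1-6Q^2$. Suppose that $v\in\ker L(\kappa_0)$ and $v(0)=0$. Since $v\in H^2\subset C^1$, the term $hv^2$ vanishes at $0$ and at $\infty$. So (6) and (7) give

$$
0=\langle L(\kappa_0)v,v\rangle\ \ge\ \kappa_0\|v\|^2+\langle L(0)v,v\rangle=\kappa_0\|v\|^2+2\int_0^\infty(v'-hv)^2,
$$

and $v=0$. Thus $v\mapsto v(0)$ is injective on the kernel, which proves (a).

(b) For $\kappa>\kappa_0$, (6) gives $L(\kappa)\ge\kappa-\kappa_0>0$. If $L(0)v=0$, then $v$ and $Q'$ both solve $f''=(1-6Q^2)f$. Their Wronskian is constant and integrable, hence zero. So the even function $v$ is a multiple of the odd function $Q'$, and $v=0$.

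(c) By (6), $L'(\kappa_0)\ge1$. ∎

### Step 3. The branch

Put $\omega_0=\sqrt{\kappa_0}$, $w_0=v_0\cos\theta$ and $Z=\{z\in X^2:\langle z,w_0\rangle=0\}$. Expanding in cosines and using (a) and (b), we find $\ker\mathcal L_{\kappa_0}=\mathbb Rw_0$. Since $\mathcal L_{\kappa_0}$ is symmetric and has index zero, it maps $Z$ bijectively onto the orthogonal complement of $w_0$ in $X^0$.

The expression $F(Q+sw,\mu)$ is a polynomial in $s$ with no constant term. Hence

$$
G(s,z,\mu)=s^{-1}F\bigl(Q+s(w_0+z),\mu\bigr)
$$

extends to a smooth map $\mathbb R\times Z\times(0,\infty)\to X^0$, with $G(0,z,\mu)=\mathcal L_\mu(w_0+z)$. It vanishes at $(0,0,\kappa_0)$, where its derivative in $(z,\mu)$ is

$$
(z,\nu)\longmapsto\mathcal L_{\kappa_0}z+\nu\,(L'(\kappa_0)v_0)\cos\theta .
$$

By (c), $(L'(\kappa_0)v_0)\cos\theta$ is not orthogonal to $w_0$. This derivative is therefore an isomorphism $Z\times\mathbb R\to X^0$. The implicit function theorem gives a locally unique smooth solution $(z(s),\mu(s))$ of $G=0$ with $(z(0),\mu(0))=(0,\kappa_0)$. Put

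$$
U_s=s\,(w_0+z(s)),\qquad \omega(s)=\sqrt{\mu(s)} .
$$

Then $u=Q+U_s$ solves (4). It remains to read off the stated properties.

*Frequency.* The shift $\tau:\theta\mapsto\theta+\pi$ commutes with $F$, preserves $Z$, and sends $w_0$ to $-w_0$. Hence $G(-s,-\tau z,\mu)=-\tau G(s,z,\mu)$. Uniqueness gives $\mu(-s)=\mu(s)$, so $\omega(s)=\omega_0+O(s^2)$.

*Regularity.* Write (4) as

$$
u=(1-\partial_x^2-\mu\partial_\theta^2)^{-1}\bigl(2u^3-\gamma_2uM_\mu(u^2)\bigr).
$$

For $r\geq2$, the right side is a smooth map $X^r\times(0,\infty)\to X^{r+2}$. By induction, $s\mapsto U_s$ is smooth in every $X^r$, and $U_s=sw_0+O(s^2)$ there.

*Mean flow.* The function $\rho_s=U_s(2Q+U_s)$ depends smoothly on $s$ in $L^1(\Sigma)$ and in every $X^r$, and $\rho_0=0$. Formula (3) reads $\phi=\tanh x+\Phi_s$, where

$$
\Phi_s=\int_0^x\bar\rho_s\,dx'-\gamma_3\partial_xR_{\mu(s)}\rho_s .
$$

This is odd in $x$ and even in $\theta$. The first term is bounded by $\|\rho_s\|_{L^1}$ and has gradient $(\bar\rho_s,0)$. The second depends smoothly on $s$ in every $H^r(\Sigma)$ and vanishes at $s=0$. This proves the assertions about $\Phi_s$ and completes the proof of Theorem 1. ∎

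## 3. Proof of Theorem 2

Let $L_-=-\partial_x^2+1-2Q^2$. Identity (7) with $h=-\tanh x$ shows that $L_-\ge0$. So for $\kappa>0$, the operator $B_\kappa=(L_-+\kappa)^{-1}$ is norm-continuous in $\kappa$ and satisfies $0\le B_\kappa\le1/\kappa$.

With $\kappa=k^2$, the linearised equations for (2) are

$$
\begin{aligned}
\lambda v&=(L_-+\kappa)\tilde v,\\
-\lambda\tilde v&=(L_-+\kappa-2\gamma_1Q^2)v-\gamma_2Qp',\\
\gamma_3p''-\kappa p&=2\gamma_3(Qv)' .
\end{aligned}
$$

The first and third are solved by

$$
\tilde v=\lambda B_\kappa v,\qquad p=-2\gamma_3(\kappa-\gamma_3\partial_x^2)^{-1}(Qv)'.
$$

Then $p'=2(1-m_\kappa)(Qv)$, and the second equation becomes

$$
\bigl(L(\kappa)+\lambda^2B_\kappa\bigr)v=0 .
$$

This operator has index zero, since it is a compact perturbation of the self-adjoint operator $-\partial_x^2+1+\kappa+\lambda^2B_\kappa\ge1$. It therefore suffices to find a zero of the continuous function

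$$
\beta_\lambda(\kappa)=\inf_{\|v\|=1}\bigl\langle(L(\kappa)+\lambda^2B_\kappa)v,v\bigr\rangle .
$$

We have

$$
\beta_\lambda(\kappa_0)\ge0,\qquad \beta_\lambda(\kappa)\le\langle L(\kappa)v_0,v_0\rangle+\lambda^2/\kappa . \tag{8}
$$

For $0<\kappa\le\kappa_0$, (6) bounds the last expression by $\kappa-\kappa_0+\lambda^2/\kappa$. When $0<\lambda\le\kappa_0/2$, this bound vanishes at

$$
\kappa_\lambda=\tfrac12\Bigl(\kappa_0+\sqrt{\kappa_0^2-4\lambda^2}\Bigr).
$$

So $\beta_\lambda$ has a zero in $[\kappa_\lambda,\kappa_0]$. Finally, $\kappa_\lambda\to\kappa_0$ as $\lambda\to0$. ∎

## 4. Proof of Theorem 3

This section is not needed for the results of [7]. Steps 1 and 3 do not use the sign of $\gamma_2$, so our task is to prove the Lemma when $c=-2\gamma_2>0$. In place of (6), we use that $m_\kappa$ is convolution with the positive function

$$
g_\kappa(x)=\tfrac a2e^{-a|x|},\qquad a=\sqrt{\kappa/\gamma_3}.
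$$

*Parts (a) and (b).* Since $0\le m_\kappa\le1$ and $L(0)Q^2=-3Q^2$, we have

$$
\kappa-5-c\le\beta(\kappa)\le\kappa-3 .
$$

So $\beta$ has a largest zero $\kappa_0\ge3$ and is positive beyond it. As $L(0)$ is unchanged, (b) follows. As before, $L(\kappa_0)\ge0$ has a nontrivial kernel.

Put $b=\sqrt{1+\kappa_0}\ge2$ and $W=6Q^2+cQm_{\kappa_0}Q$. The quadratic form of $L(\kappa_0)$,

$$
q(v)=\|v'\|^2+b^2\|v\|^2-\langle Wv,v\rangle,
$$

is nonnegative on the even functions in $H^1$. If an element $v$ of the kernel changed sign, then $g_{\kappa_0}>0$ would give $q(|v|)<q(v)=0$, which is impossible. So no nonzero element of the kernel is orthogonal to $Q$. This proves (a), with $v_0\ge0$.

*The function $v_0$ is nonincreasing for $x>0$.* Give the even functions in $H^1$ the Hilbert norm $(\|v'\|^2+b^2\|v\|^2)^{1/2}$. On this space, $K=(b^2-\partial_x^2)^{-1}W$ is self-adjoint, satisfies $0\le K\le1$, and has fixed space $\mathbb Rv_0$. By the spectral theorem, $K^jQ$ converges to the orthogonal projection of $Q$ onto $\mathbb Rv_0$. This projection is a positive multiple of $v_0$, because $\langle Q,Wv_0\rangle>0$.

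The class of nonnegative even functions that are nonincreasing for $x>0$ is closed under sums, products and convolutions. (For convolutions, the layer-cake formula reduces this to indicators of centred intervals.) Since $(b^2-\partial_x^2)^{-1}$ is convolution with $e^{-b|x|}/(2b)$, every $K^jQ$ lies in this class. Hence so does $v_0$.

*Part (c).* From $v_0=\frac1{2b}e^{-b|\cdot|}*Wv_0$ and $Wv_0\ge0$ we get $|v_0'|\le bv_0$. Thus, for $x>0$,

$$
-bv_0\le v_0'+2v_0\tanh x\le2v_0\le bv_0 .
$$

Identity (7) with $h=-2\tanh x$, for which $h'+h^2=4-6Q^2$, now gives

$$
\langle L(0)v_0,v_0\rangle=\|v_0'+2v_0\tanh x\|^2-3\le b^2-3=\kappa_0-2 .
$$

Since $L(\kappa_0)v_0=0$, it follows that $c\langle m_{\kappa_0}Qv_0,Qv_0\rangle\le2\kappa_0-2$. Also,

$$
\partial_\kappa g_\kappa=\frac{1-a|x|}{2\kappa}\,g_\kappa\le\frac{g_\kappa}{2\kappa}.
$$

As $Qv_0\ge0$, we conclude that

$$
\langle L'(\kappa_0)v_0,v_0\rangle\ \ge\ 1-\frac{c}{2\kappa_0}\langle m_{\kappa_0}Qv_0,Qv_0\rangle\ \ge\ \frac1{\kappa_0}>0 .
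$$

This proves the Lemma, and hence the conclusion of Theorem 1.

*Instability.* Section 3 applies unchanged up to (8). By (c), $\langle L(\kappa)v_0,v_0\rangle<0$ for every $\kappa<\kappa_0$ sufficiently close to $\kappa_0$. For each such $\kappa$ and all sufficiently small $\lambda$, (8) gives a zero of $\beta_\lambda$ in $(\kappa,\kappa_0]$. The largest zero in $(0,\kappa_0]$ therefore tends to $\kappa_0$ as $\lambda\to0$. ∎
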